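\documentclass[aps,preprint]{revtex4-2}

\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}

\begin{document}

\title{Ergodic chaos from turning-point scattering in a potential well of positive Jacobi curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a class of smooth planar potential wells in which the Jacobi-Levi-Civita equation (JLCE) can be solved exactly across the reflections at the energy boundary. The solution is a product of $2\times2$ matrices. Two conditions on the potential, which are checked without computing any orbit, force this product to grow exponentially. We then give an explicit $C^\infty$ confining potential whose Jacobi curvature is strictly positive in the whole allowed region, and whose flow is ergodic with a positive Lyapunov exponent. This holds at every energy of an interval whose endpoints have a ratio as close to $2$ as desired. The exponent is bounded below by an explicit integral, and in proper time the flow is Bernoulli. Thus the modulation of a positive curvature can make a mechanical system completely chaotic. We also show that the height of the curvature peaks does not decide stability.

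\hfill

{\it Keywords:} Hamiltonian systems; chaos; ergodicity; Jacobi-Levi-Civita equation; parametric resonance; linked twist maps; invariant cones
\end{abstract}

\maketitle

\section{Introduction}
Whether a particle in a smooth potential well moves regularly or chaotically is usually decided by integrating its orbits. Proofs are rare, above all when the claim is that a whole energy surface is chaotic. The $x^2y^2$ potential was long believed to have this property, until small stable islands were found \cite{dahlqvist}. Softening the walls of a chaotic billiard can also create islands \cite{turaev}. A recent review knows of no bounded smooth system in which regular orbits have been proved to have zero measure \cite{tomsovic}.

The geometric approach relates the question to curvature. Let $H={\bf p}^2/2+V(x,y)$, fix $H=E$, and put $W=E-V$. The orbits are geodesics of the Jacobi metric $W\delta_{ij}$, with proper time $ds=\sqrt2\,W\,dt$. The normal separation of two nearby geodesics obeys the JLCE
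\begin{equation}
\frac{d^2J_\perp}{ds^2}+\frac{{\cal R}}{2}\,J_\perp=0,\qquad
{\cal R}=\frac{|\nabla V|^2}{W^3}+\frac{\Delta V}{W^2}.
\label{eq:jlce}
\end{equation}
If $\Delta V>0$, as in the H\'enon-Heiles model, then ${\cal R}>0$ everywhere. The chaos observed in such systems has been attributed to parametric instability, driven by the variation of ${\cal R}$ along the orbit \cite{pettini93,sola96,kandrup,casetti}. The evidence is numerical or statistical, and its interpretation has been debated \cite{cuervo,dicairano}.

Salasnich and Sattin \cite{ss} recently sharpened this picture. They found numerically that ${\cal R}(s)$ has narrow peaks at the reflections near the energy boundary $W=0$, and that the amplitude of $J_\perp$ changes in steps at these peaks. They modelled the peaks by periodic rectangles, with parameters measured on a computed orbit, and obtained a stability diagram. They also suggested that reflections close enough to the boundary might destabilize any system.

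The rigorous results that we know concern other settings. The ergodic spheres of Donnay \cite{donnay} have regions of negative curvature. The ergodic potentials of Donnay and Liverani \cite{dl} are scatterers on a torus, separated by regions of free motion. Positive entropy on positively curved spheres was obtained only very recently \cite{roundsphere,clarke}, and Chen and Yang \cite{chenyang} constructed such a sphere with Bernoulli geodesic flow. These last three works use the Nash-Moser theorem, and concern closed surfaces, which have no energy boundary and no energy parameter. For harmonic wells with a repulsive obstacle there are numerical studies of chaos \cite{saa,ermann}, and proofs of non-ergodicity for some hard obstacles \cite{lerman}. We know of no earlier potential well with ${\cal R}>0$ that has been proved ergodic, even at one energy.

In this paper we give such a well, for a whole interval of energies. Section II states a criterion for chaos and an explicit potential that satisfies it. Section III solves the JLCE across the reflections, so that the multiplicative process proposed in Ref.~\cite{ss} becomes an identity. Section IV deduces ergodicity and bounds the Lyapunov exponent. The appendix checks the criterion for the explicit potential.

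The mechanism is that of linked twist maps \cite{burton,woj80,springham}. We use the invariant cones of Wojtkowski \cite{woj85} and, like Ref.~\cite{chenyang}, the ergodicity theorem of Katok and Burns \cite{kb}. The new ingredient is a smooth potential that realizes two opposite twists exactly, and makes them cover the energy surface at all the energies considered.

\section{The reference potentials}
Fix $0<c<1$. We consider $C^\infty$ potentials and energies of the form
\begin{equation}
V=U(x)+U(y)+f(r),\qquad \frac{1+c^2}{2}\le E<1,
\label{eq:class}
\end{equation}
with $r^2=x^2+y^2$. The function $U$ is even, tends to infinity, has $U'(x)>0$ for $x>0$, and equals $x^2/2$ for $|x|\le c$. The function $f$ vanishes for $r\ge c$. We call the disc $r<c$ the {\it core}, and the regions $|x|>c$ and $|y|>c$ the {\it arms}.

The arms are described by a time delay. An oscillation of energy $A^2/2$ in the potential $U$ has period $2\pi+2\tau(A)$. Here $\tau(A)$ is the extra time spent in each passage through an arm, compared with the harmonic oscillator. Our first condition is:

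\begin{itemize}
\item[(A)] $\tau=0$ for $A\le c$ and $\tau=2\pi$ for $A\ge1$. On $(c,1)$ the derivative $\tau'$ is positive, nondecreasing up to the midpoint, and nonincreasing after it.
\end{itemize}

The core is described by $n(r)=r\sqrt{2W}$, the largest angular momentum allowed at radius $r$. Put $L_0=n(c)=c\sqrt{2E-c^2}$, and let $n_0(r)=r\sqrt{2E-r^2}$ be the same function for $f=0$. Define
\begin{equation}
G=\frac{d\ln r}{d\ln n_0}-\frac{d\ln r}{d\ln n},
\end{equation}
where the two terms are evaluated at a common value $n_0=n$. Our second condition is:

\begin{itemize}
\item[(B)] The allowed part of the core is a ring $r_*\le r\le c$, with $r_*>0$, on which $d(n^2)/dr>0$. Moreover $G'(n)<0$ for $0<n<L_0$.
\end{itemize}

Under (B), $G$ is a smooth function of $n^2$, with $G(0)=1$ and $G(L_0)=0$. Also $\nabla V\neq0$ on the energy boundary, so the energy surface $\Sigma$ is a closed three-manifold.

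\medskip
\noindent{\bf Theorem 1.} {\it If (A) and (B) hold, the flow on $\Sigma$ is ergodic for the Liouville measure. Its largest Lyapunov exponent $\lambda$ is positive, and satisfies the bound (\ref{eq:bound}) below. Parametrized by the proper time $s$, the flow is Bernoulli.}
\medskip

We now give the example. Let $\eta(\zeta)$ equal $0$ for $\zeta\le0$, equal $1$ for $\zeta\ge1$, and equal $[1+\exp(1/\zeta-1/(1-\zeta))]^{-1}$ in between. This smooth step satisfies $0\le\eta'\le2$ and $\eta(\zeta)+\eta(1-\zeta)=1$. For $c\le1/25$ put
\begin{equation}
\tau(A)=M\int_0^A\eta\Big(\frac{B-c}{c}\Big)\,\eta\Big(\frac{1-B}{c}\Big)\,dB,\qquad M=\frac{2\pi}{1-2c}.
\label{eq:tau}
\end{equation}
This function satisfies (A). By Abel inversion (Ref.~\cite{ll}, \S12), it is the delay of the potential $U$ defined by
\begin{equation}
U(\pm X(A))=\frac{A^2}{2},\qquad X(A)=A+\frac A\pi\int_0^{\pi/2}\tau(A\sin\theta)\sin\theta\,d\theta .
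\label{eq:U}
\end{equation}
Since $X$ is smooth, $X'\ge1$, and $X(A)=A$ for $A\le c$, this $U$ belongs to our class. For the core we take a smoothly truncated Coulomb repulsion,
\begin{equation}
f(r)=\frac cr\exp\Big(-\frac1{\ln(c/r)}\Big),\qquad \frac ce\le r<c .
\label{eq:f}
\end{equation}
For $r<c/e$ we use any smooth continuation with $f\ge1$; the particle never goes there.

\medskip
\noindent{\bf Theorem 2.} {\it Let $0<c\le1/25$, and let $V$ be given by Eqs.~(\ref{eq:tau})--(\ref{eq:f}). At every energy $(1+c^2)/2\le E<1$, conditions (A) and (B) hold, and $\Delta V>0$ in the allowed region. Hence ${\cal R}>0$ wherever $W>0$, and all the conclusions of Theorem 1 hold.}
\medskip

Sections III and IV prove Theorem 1. The remaining claims of Theorem 2 are proved in the appendix.

\section{An exact solution for the JLCE}

\subsection{The space of ellipses}
Outside the core the motion separates. The amplitudes $A_1=[p_x^2+2U(x)]^{1/2}$ and $A_2=[p_y^2+2U(y)]^{1/2}$ are conserved, and $A_1^2+A_2^2=2E$.

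Outside both the core and the arms, the particle follows an ellipse of the isotropic oscillator. There $z_1=x+ip_x$ and $z_2=y+ip_y$ rotate as $e^{-it}$. We label the ellipse by its Stokes vector $(u,v,w)$:
\begin{equation}
u=A_1^2-A_2^2,\qquad v+iw=2z_1^*z_2,\qquad u^2+v^2+w^2=4E^2 .
\end{equation}
If $L$ is the angular momentum and $\gamma$ the direction of the major axis, then
\begin{equation}
w=2L,\qquad u+iv=2\sqrt{E^2-L^2}\;e^{2i\gamma}.
\label{eq:stokes}
\end{equation}

Put $a=2E-2c^2$ and $b=2L_0$. Both amplitudes exceed $c$ exactly when $|u|<a$. The ellipse enters the core exactly when $|w|<b$. Because the core is inscribed in the square left by the arms, we have at every energy
\begin{equation}
a^2+b^2=4E^2 .
\end{equation}
So the bands $|u|<a$ and $|w|<b$ cover the sphere, except for four points. On their intersection $O$,
\begin{equation}
v^2=(a^2-u^2)+(b^2-w^2).
\label{eq:v}
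\end{equation}

In particular $v\ne0$ on $O$. There the variations $(du,dw)$ are linear coordinates for the tangent vectors to $\Sigma$, taken modulo the flow direction. Along an orbit that avoids $W=0$, the pair $(J_\perp,dJ_\perp/ds)$ gives linear coordinates for the same vectors. To solve the JLCE it is therefore enough to follow $(du,dw)$. A hat will denote values after a scattering.

\subsection{Reflections at the outer boundary}
We call {\it excursion} the motion from an exit from the core to the next entry into it. An excursion conserves $u$. Each passage of the $i$th coordinate through an arm multiplies $z_i$ by $e^{i\tau(A_i)}$, relative to the harmonic motion.

If $|u|\ge a$, one amplitude is at most $c$, and the square of the other is at least $2E-c^2\ge1$. The delays are then $0$ and $2\pi$, and the particle returns on the ellipse on which it left. We call such an excursion {\it trivial}.

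Now let $|u|<a$, so that the excursion starts and ends in $O$. Suppose that $x$ makes $k$ passages through an arm and $y$ makes $l$. We claim that $k,l\ge1$.

By symmetry it suffices to treat $k$. Let $(x_0(t),y_0(t))$ be the harmonic motion with the same exit data at $t=0$, and let $t_1\ge0$ be the first time at which $|x_0|=c$. Every half period contains an extremum of $x_0$, and $A_1>c$, so $t_1$ precedes the return of the ellipse to the core. For $0<t<t_1$ we have $|x_0|<c$ and the ellipse is outside the core, so $y_0$ does not vanish. The true $y(t)$ equals $y_0(t)$ until it enters an arm. After leaving the arm it equals $y_0(t-\tau)$, where $\tau\ge0$ and $|y_0|$ is decreasing. Hence $|y|\ge\min(c,|y_0|)$ on $(0,t_1)$. The particle therefore cannot enter the core before $x$ reaches an arm, which proves the claim.

Write $v+iw=\rho e^{i\varphi}$, with $\rho^2=4E^2-u^2$. The excursion is the twist
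\begin{equation}
\hat\varphi=\varphi-\Theta(u),\qquad \Theta=k\,\tau(A_1)-l\,\tau(A_2),\qquad
\Theta'=\frac{k\,\tau'(A_1)}{4A_1}+\frac{l\,\tau'(A_2)}{4A_2}.
\end{equation}
We have $dw/v=d\varphi-(u/\rho^2)\tan\varphi\,du$ and $\tan\hat\varphi-\tan\varphi=-\rho^2\sin\Theta/(v\hat v)$. Therefore
\begin{equation}
d\hat u=du,\qquad \frac{d\hat w}{\hat v}=\frac{dw}{v}-S_{\rm out}\,du,\qquad
S_{\rm out}=\Theta'-\frac{u\sin\Theta}{v\hat v}.
\label{eq:out}
\end{equation}

By Eq.~(\ref{eq:v}), $|v\hat v|>a^2-u^2$. Also $|\sin\Theta|\le k|\sin\tau(A_1)|+l|\sin\tau(A_2)|$. Hence
\begin{equation}
S_{\rm out}\ge k\kappa_1+l\kappa_2,\qquad
\kappa_i=\frac{\tau'(A_i)}{4A_i}-\frac{|u|\,|\sin\tau(A_i)|}{a^2-u^2}.
\label{eq:kappai}
\end{equation}
If $A_i\ge1$, then $\kappa_i=0$. We show that $\kappa_i>0$ if $A_i<1$, taking $i=1$.

By (A), $\tau$ is convex on the first half of $(c,1)$ and concave on the second. This gives
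\begin{equation}
|\sin\tau(A_1)|\le\tau'(A_1)\min(A_1-c,\,1-A_1).
\end{equation}
Put $m_i=A_i^2-c^2>0$. Then $a+u=2m_1$ and $a-u=2m_2$. Moreover $m_1>A_1(A_1-c)$ and $m_2\ge1-A_1^2>A_1(1-A_1)$. Thus
\begin{equation}
\frac{|u|}{a^2-u^2}=\frac14\Big|\frac1{m_1}-\frac1{m_2}\Big|<\frac{1}{4A_1\min(A_1-c,\,1-A_1)},
\end{equation}
and $\kappa_1>0$ follows.

Since $E<1$, at least one amplitude is less than $1$. We conclude that
\begin{equation}
S_{\rm out}\ge\kappa_{\rm out}(u):=\kappa_1+\kappa_2>0,\qquad |u|<a .
\label{eq:kout}
\end{equation}

\subsection{Reflections at the inner boundary}
A passage through the core conserves $L$. For $0<L<L_0$ the polar angle swept is $2L\int d\ln r/\sqrt{n^2-L^2}$, from the pericentre to $r=c$. It is smaller than its harmonic value by
\begin{equation}
\chi(L)=2\int_L^{L_0}\frac{L\,G(n)\,dn}{n\sqrt{n^2-L^2}}
=2\int_L^{L_0}|G'(n)|\arccos\frac Ln\,dn .
\label{eq:chi}
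\end{equation}
The second form follows by parts. Thus $\chi$ decreases strictly from $\chi(0)=\pi$ to $\chi(L_0)=0$. By reflection symmetry it continues to negative $L$ as $\chi(-L)=2\pi-\chi(L)$. The continuation is smooth, because the flow is smooth.

At an exit, let $\gamma$ point to the apocentre ahead. At an entry, let it point to the apocentre just behind. A trivial excursion then preserves $\gamma$, and a passage through the core gives
\begin{equation}
\hat\gamma=\gamma+\pi-\chi(L).
\label{eq:gamma}
\end{equation}

Consider $j\ge1$ passages, separated by trivial excursions, that start and end in $O$. Write $u+iv=\sigma e^{i\psi}$, with $\sigma^2=4E^2-w^2$, so that $\hat\psi=\psi-2j\chi$. We have $du/v=-d\psi-(w/\sigma^2)\cot\psi\,dw$ and $\cot\hat\psi-\cot\psi=\sigma^2\sin(2j\chi)/(v\hat v)$. Therefore
\begin{equation}
d\hat w=dw,\qquad \frac{d\hat u}{\hat v}=\frac{du}{v}-S_{\rm in}\,dw,\qquad
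S_{\rm in}=-j\chi'(L)+\frac{w\sin(2j\chi)}{v\hat v}.
\label{eq:in}
\end{equation}

By Eq.~(\ref{eq:v}), $|v\hat v|>b^2-w^2$. Since $|\sin(2j\chi)|\le j|\sin2\chi|$, we get
\begin{equation}
S_{\rm in}\ge j\,\kappa_{\rm in}(L),\qquad
\kappa_{\rm in}(L):=|\chi'(L)|-\frac{|L|\,|\sin2\chi(L)|}{2(L_0^2-L^2)}.
\label{eq:kin}
\end{equation}
This function is even, and we claim that it is positive. For $0\le L<L_0$, the inequality $L\arccos(L/n)\le\sqrt{n^2-L^2}$ gives
\begin{equation}
L\chi\le2\int_L^{L_0}|G'|\sqrt{n^2-L^2}\,dn
<2(L_0^2-L^2)\int_L^{L_0}\frac{|G'|\,dn}{\sqrt{n^2-L^2}}=(L_0^2-L^2)\,|\chi'| .
\end{equation}
The claim follows because $|\sin2\chi|\le2\chi$.

\subsection{The multiplicative process}
Let $\Gamma$ be the set of transversal exits from the core with $|u|<a$. It is a surface transverse to the flow, with coordinates $(\gamma,L)$. By Eq.~(\ref{eq:stokes}) it has four connected components, one for each quadrant of $\gamma$.

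Almost every orbit meets $\Gamma$ infinitely often. Indeed, the ratio of the periods $2\pi+2\tau(A_i)$ is strictly monotone for $|u|<a$, and $\chi$ is strictly monotone. We may therefore discard the null set of orbits on which this ratio or $\chi/\pi$ ever takes a rational value in these ranges. We also discard the orbits on which $|u|=a$ occurs, and those that touch $r=c$ tangentially. For the remaining orbits:
\begin{itemize}
\item If $|u|<a$, the separable motion is dense in a rectangle centred at the origin, so the particle enters the core.
\item If $|u|>a$, one amplitude is less than $c$. The particle enters the core before the other coordinate next vanishes.
\item Every entry is followed by an exit. As long as the exits have $|u|>a$, the angle $\gamma$ advances by the irrational rotation (\ref{eq:gamma}), so it eventually reaches $\Gamma$.
\end{itemize}

Each return to $\Gamma$ consists of one excursion (\ref{eq:out}), followed by one block of core passages (\ref{eq:in}). The solution of the JLCE is thus exactly an alternating product of these two linear maps. Both increase the quadratic form
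\begin{equation}
Q=-\frac{du\,dw}{v}.
\end{equation}
More precisely, Eqs.~(\ref{eq:out}), (\ref{eq:kout}), (\ref{eq:in}) and (\ref{eq:kin}) give
\begin{equation}
\hat Q\ge Q+\kappa_{\rm out}\,du^2\quad\hbox{(excursion)},\qquad
\hat Q\ge Q+\kappa_{\rm in}\,dw^2\quad\hbox{(core)} .
\label{eq:mono}
\end{equation}

\section{From single reflections to global chaos}

\subsection{Ergodicity}
We use the following case of the Katok-Burns theorem for flows (Ref.~\cite{kb}, Sec.~4; see also Ref.~\cite{bg}).

Let $\phi^t$ be a smooth contact flow on a closed three-manifold, and let ${\cal U}$ be a connected open set. Let $F$ be a bounded continuous family of indefinite quadratic forms on the tangent spaces of ${\cal U}$, modulo the flow direction. Suppose that $F$ is positive on one continuous line field and negative on another, and that:
\begin{itemize}
\item[(i)] $F(D\phi^t\xi)\ge F(\xi)$ whenever $t\ge0$ and both ends of the orbit segment lie in ${\cal U}$.
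\item[(ii)] For some $\epsilon>0$, almost every point of ${\cal U}$ has return times $t_+>0>t_-$ such that $\pm[F(D\phi^{t_\pm}\xi)-F(\xi)]\ge\epsilon|\xi|^2$ for all $\xi$.
\end{itemize}
Then ${\cal U}$ lies in a single ergodic component, up to a null set. In the language of Ref.~\cite{kb}, ${\rm sgn}(F)|F|^{1/2}$ is an eventually uniform infinitesimal Lyapunov function.

Our flow becomes a contact flow after a standard change of time \cite{hz}. Consider on $\Sigma$ the form
\begin{equation}
\alpha={\bf p}\cdot d{\bf q}-\delta\,d({\bf p}\cdot\nabla V).
\label{eq:alpha}
\end{equation}
Its value on the Hamiltonian vector field is ${\bf p}^2+\delta|\nabla V|^2-\delta\,{\bf p}\cdot V''{\bf p}$, which is positive for small $\delta>0$. So $\alpha$ is a contact form, and its Reeb flow has the same orbits as ours. The change of time affects neither ergodicity nor the tangent dynamics modulo the flow direction.

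To obtain (ii), define on $\Gamma$
\begin{equation}
F=Q+\tfrac12\kappa_{\rm out}\,du^2-\tfrac12\kappa_{\rm in}\,dw^2,\qquad
N=\tfrac12\kappa_{\rm out}\,du^2+\tfrac12\kappa_{\rm in}\,dw^2 .
\end{equation}
The form $F$ is positive on the line $dw=0$ and negative on the line $du=0$. The form $N$ is positive definite. Let one return to $\Gamma$ send $\xi$ to $\hat\xi$. By Eq.~(\ref{eq:mono}), $Q(\hat\xi)-Q(\xi)\ge\kappa_{\rm out}(u)\,du^2+\kappa_{\rm in}(\hat L)\,d\hat w^2$. Substituting, we find
\begin{equation}
F(\hat\xi)-F(\xi)\ge N(\xi)+N(\hat\xi).
\label{eq:uniform}
\end{equation}

Take a connected open subset of $\Gamma$ with compact closure in $\Gamma$. Let ${\cal U}$ be a thin flow box over it, and extend $F$ to ${\cal U}$ by transport along the flow. Summing Eq.~(\ref{eq:uniform}) over successive returns gives (i) for almost every orbit, and hence for every orbit by continuity. On our subset $N$ is uniformly positive, so Eq.~(\ref{eq:uniform}) and Poincar\'e recurrence give (ii). Such subsets exhaust each component of $\Gamma$. The orbits through one component of $\Gamma$ therefore lie, up to a null set, in one ergodic component.

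It remains to connect the four components. Choose $L$ with $\chi(L)=\pi/2$, and let the particle leave the core with $\gamma=\pi/4$. Then $u=0$, so the two delays are equal. We know that it cannot re-enter the core before each coordinate has passed through an arm. After one passage of each it is back on its initial ellipse, along which it enters the core. By Eq.~(\ref{eq:gamma}) it leaves with $\gamma=3\pi/4$.

An open set of orbits thus leads from the first component of $\Gamma$ to the second. Rotation by $\pi/2$ is a symmetry of $V$, so all four are connected in this way. Since almost every orbit meets $\Gamma$, the flow is ergodic on $\Sigma$.

\subsection{The Lyapunov exponent}
Follow a vector with $Q>0$ through one return. Let $Q_0$, $Q_1$ and $Q_2$ be the values of $Q$ at the start, at the end of the excursion, and at the end of the return. At the intermediate point $du^2dw^2=v^2Q_1^2$.

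Put $K=v^2\kappa_{\rm out}\kappa_{\rm in}$, evaluated at that point, and write $\kappa_{\rm out}\,du^2=\theta Q_1$. Since $Q_0>0$, we have $0<\theta<1$. Equation (\ref{eq:mono}) and the Cauchy-Schwarz inequality give
\begin{equation}
\frac{Q_2}{Q_0}\ge\frac{1+K/\theta}{1-\theta}=\frac K\theta+\frac{1+K}{1-\theta}\ge\big(\sqrt K+\sqrt{1+K}\big)^2 .
\end{equation}
This is the usual expansion coefficient of the cone method \cite{woj85,lw}. Each entry into the core with $|u|<a$ therefore increases $\ln\sqrt Q$ by at least ${\rm arsinh}\sqrt K$.

The Liouville volume of $\Sigma$ is $2\pi{\cal A}$, where ${\cal A}$ is the area of the allowed region. The flux of entries into the core is $d\gamma\,dL$. On a compact part of $\Gamma$, which almost every orbit visits infinitely often, $\sqrt Q$ is at most a constant times the norm of the vector. The ergodic theorem now gives
\begin{equation}
\lambda\ \ge\ \frac1{2\pi{\cal A}}\iint_{|L|<L_0,\ |u|<a}
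{\rm arsinh}\Big(|v|\sqrt{\kappa_{\rm out}(u)\,\kappa_{\rm in}(L)}\Big)\,d\gamma\,dL\ >\ 0 .
\label{eq:bound}
\end{equation}
Here $0\le\gamma<2\pi$, and $u,v$ are given by Eq.~(\ref{eq:stokes}). Every quantity on the right is obtained from $V$ by quadratures. By Pesin's formula \cite{pesin}, $\lambda$ is also the Kolmogorov-Sinai entropy.

Finally, a contact flow is Bernoulli on any ergodic component of positive volume with nonzero transverse exponents (Ref.~\cite{kb}, Theorem 3.6). This applies to the Reeb flow of $\alpha$. By Eq.~(\ref{eq:alpha}), its time element is $\sqrt2\,ds-\delta\,d({\bf p}\cdot\nabla V)$. The return times to $\Gamma$, measured in Reeb time and in the time $\sqrt2\,s$, thus differ by a coboundary. The two flows are therefore isomorphic. This completes the proof of Theorem 1.

\subsection{The height of the peaks}
The exact solution also shows that stability is not decided by how close an orbit comes to the energy boundary. Consider the periodic orbit that bounces along the diagonal $x=y$, between the core and the outer boundary. It hits both head-on, so its curvature peaks are infinitely high.

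On this orbit $u=w=0$, $v=2E$ and $k=l=j=1$. By Eqs.~(\ref{eq:out}) and (\ref{eq:in}), its monodromy matrix has trace
\begin{equation}
2+2E^{3/2}\,\tau'(\sqrt E)\,|\chi'(0)| .
\label{eq:trace}
\end{equation}
This formula does not require condition (A).

Now replace $\tau$ in Eq.~(\ref{eq:U}) by $\mu\tau$, with $|\mu|$ small. By Eq.~(\ref{eq:convex}) below, $U$ stays strictly convex, so ${\cal R}>0$ still holds. The orbit is hyperbolic for $\mu>0$ and elliptic for small $\mu<0$. Its peaks are infinite in both cases. The deciding quantity is the sign of the derivative of the delay.

Nor does closeness to the boundary force chaos for non-periodic orbits. If the core is removed, the system is integrable and $\lambda=0$. Yet almost every orbit with $|u|<a$ is dense in a rectangle whose corners lie on the energy boundary, so ${\cal R}$ is unbounded along it.

\section{Conclusions}
We have proved that parametric instability alone can make a smooth potential well ergodic and hyperbolic, over an energy range of nearly a factor of two. In our example the curvature is positive everywhere, and the growth of the separation is an exact product of scattering matrices. The chaos is predicted from the potential, and Eq.~(\ref{eq:bound}) bounds its rate without the computation of any orbit.

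This establishes, for the class (\ref{eq:class}), the multiplicative picture of Salasnich and Sattin \cite{ss}. It also corrects their suggestion about reflections close to the boundary. Each excursion in our well is an orbit segment of the integrable potential $U(x)+U(y)$. Each core passage is an orbit segment of the integrable potential $r^2/2+f(r)$. No single reflection therefore distinguishes the chaotic system from a regular one. The growth arises because the two families of reflections shear different directions, with signs that preserve a common cone.

The result has clear limits. The potential is designed for the purpose, and we do not claim that ergodicity survives its perturbations. The allowed region is an annulus, and the proof needs the hole, which supplies the twist $\chi$. The argument does not apply to the H\'enon-Heiles model or to higher dimensions. The Bernoulli property is proved in proper time only.

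\section*{Appendix}
We complete the proof of Theorem 2. Throughout, $c\le1/25$ and $1/2\le E<1$.

{\it Convexity of $U$.} From Eq.~(\ref{eq:U}), $U''=(X'-AX'')/X'^3$. With $B=A\sin\theta$,
\begin{equation}
X'-AX''=1-\frac1\pi\int_0^{\pi/2}\big[B^2\tau''(B)+B\tau'(B)-\tau(B)\big]\sin\theta\,d\theta .
\label{eq:convex}
\end{equation}
For $B\le2c$ we have $\tau'\le M$ and $\tau''\le2M/c$, so the bracket is at most $10Mc$. For $B\ge2c$ we have $\tau''\le0$. Then $B\tau'-\tau$ is nonincreasing, and the bracket is at most $2Mc$. Since $10Mc\le20\pi/23<\pi$, we obtain $U''>0$ everywhere.

{\it The core.} With $\zeta=\ln(c/r)\in(0,1]$, Eq.~(\ref{eq:f}) reads $f=e^{\zeta-1/\zeta}$. Hence
\begin{equation}
f_\zeta=(1+\zeta^{-2})f,\qquad f_{\zeta\zeta}-f_\zeta=\zeta^{-2}(1-\zeta^{-1})^2f\ge0 .
\end{equation}
Put $P=-rf'(r)/2=f_\zeta/2$. This quantity increases with $\zeta$ and equals $1$ at $\zeta=1$. Since $r^2\Delta f=f_{\zeta\zeta}$, we have
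\begin{equation}
0<f\le2P\le r^2\Delta f,\qquad P\le1 .
\label{eq:P}
\end{equation}
In particular $\Delta V=U''(x)+U''(y)+\Delta f>0$ in the allowed region.

In the core $W=E-r^2/2-f$. Put $D=W-r^2/2+P$. Direct differentiation gives
\begin{equation}
\frac{d(n^2)}{d\ln r}=4r^2D,\qquad \frac{d\ln r}{d\ln n}=\frac WD,\qquad
\frac{d(W/D)}{d(n^2)}=\frac{|\nabla V|^2+W\Delta V}{8D^3}.
\label{eq:D}
\end{equation}
Where $W\ge0$, Eq.~(\ref{eq:P}) gives $D\ge(W+f-r^2)/2=E/2-3r^2/4>0$. Also $W<0$ for $r\le c/e$. So $W$ has a single zero $r_*$ in the core, and the first part of (B) holds.

For $f=0$, the last expression in Eq.~(\ref{eq:D}) equals $2E/[8(E-r_0^2)^3]$, where $r_0$ is the radius with $n_0(r_0)=n(r)$. Since $f>0$, we have $r_0<r$. To prove $G'<0$ it is therefore enough to show that
\begin{equation}
\frac{|\nabla V|^2+W\Delta V}{2E}>\Big(\frac{D}{E-r^2}\Big)^3,\qquad r_*<r<c .
\label{eq:goal}
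\end{equation}

For the left side, use Eq.~(\ref{eq:P}) and $2P+W\ge f+W=E-r^2/2$:
\begin{align}
|\nabla V|^2+W\Delta V&=2E-4P-2f+\frac{4P^2}{r^2}+W\Delta f\nonumber\\
&\ge2E-8P+\frac{2P}{r^2}(2P+W)\ \ge\ 2E+P\Big(\frac{2E}{r^2}-9\Big).
\end{align}
Since $2E\ge1$, the left side of Eq.~(\ref{eq:goal}) is at least $1+(c^{-2}-9)P\ge1+616P$.

For the right side, note that $D\le E-r^2+P$ and $E-r^2>1/3$. It is therefore at most $(1+3P)^3\le1+63P$. Since $P>0$, Eq.~(\ref{eq:goal}) holds. This proves (B), and with it Theorem 2.

\end{document}
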